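\documentclass[twocolumn,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title{Axisymmetric gravitational lens on an optical constant-curvature background: Its application to a rotating Weyl gravity model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The exact lens equation on a static optical constant-curvature (SOCC) background [arXiv:2304.02219] assumes a spherical lens, for which every light ray is planar. This paper extends it to stationary axisymmetric lenses and non-planar rays. Under an explicit condition on the ray, the equation keeps its flat, spherical or hyperbolic form once the lens center is slid along the symmetry axis and the source is turned about that axis. For a lens with a Carter constant of Kerr--(anti-)de Sitter type, the deflection is shown to be exactly one reflection in a confocal spheroid combined with one rotation. The slide, the turn and the deflection angle then follow from radial integrals, for any inclination, distance and winding number. As an example, we study a rotating Mannheim-Kazanas solution of Weyl gravity. We obtain the deflection at linear order in mass to all orders in spin and background curvature. We also obtain the caustics of every order at second order in spin, exactly in mass and curvature. In the static limit, the Einstein radius of the earlier work is corrected, and its term coupling the mass to the Rindler parameter is found to be absent.
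\end{abstract}

\maketitle

\section{Introduction}

Light bending has served as a probe of gravity for more than a century \cite{Eddington}. Horizon-scale imaging \cite{EHT} now reaches rays that pass close to a spinning black hole. Such rays are strongly deflected and do not stay in a plane.

For a static spherical lens, the lens equation is known without small-angle or thin-lens approximations \cite{Perlick, Bozza2008, TOA}. Takizawa and Asada carried it over to de Sitter and anti-de Sitter (dS/AdS) backgrounds \cite{TA2022}, and then to any static optical constant-curvature (SOCC) background \cite{TA2023}. They left the axisymmetric case open. Very recently, Kudo {\it et al.} \cite{Kudo} unified forward, mirror and retro lensing in one equation, again for a spherical lens, on a flat background.

Non-planar rays have been treated in other ways. Frittelli and Newman \cite{FN} defined an exact lens map through the general solution of the geodesic equation. Aazami, Keeton and Petters \cite{AKP} wrote a flat-background lens equation that allows a displacement between the two tangents to the ray. Kerr and Kerr-dS rays have been integrated in special functions \cite{Hackmann, Kraniotis, GL}, and off-equatorial deflections have been expanded in series \cite{Jia}. To our knowledge, no reduction of non-planar rays to the planar lens equation has been given, even for the Kerr metric.

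The aim of this paper is to provide such a reduction on any SOCC background. We shall show that the equation of Reference \cite{TA2023} holds for a stationary axisymmetric lens, after the lens center is moved along the axis by $\zeta$ and the source is rotated about the axis by $\chi$. When the rays have a Carter constant, we shall determine $\zeta$, $\chi$ and the deflection angle $\alpha$ exactly. This step adapts a classical fact about billiards, which goes back to Jacobi and Chasles: reflection in a quadric preserves the separation constants of a straight line in confocal coordinates \cite{Tabachnikov}.

As an application, we shall examine a rotating version of the Mannheim-Kazanas (MK) solution of Weyl gravity \cite{MK}. We shall correct the static Einstein radius of Reference \cite{TA2023}, and derive one formula for the caustics that contains the known weak- and strong-deflection results for a slowly rotating Kerr lens \cite{SD, BDS}.

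Section II sets up the background and the tangents to a ray. Section III derives the lens equation and the deflection angles. Section IV treats the MK example, and Section V concludes. Units are such that $G=c=1$.

\section{Background and lens}

\subsection{Background optical metric}

The background is the three-dimensional SOCC space with optical curvature $K$. In gnomonic coordinates $\bm y$ centered on the lens L, its optical metric is
\begin{align}
dt^2=\frac{(1+Ky^2)\,d\bm y\cdot d\bm y-K(\bm y\cdot d\bm y)^2}{(1+Ky^2)^2}.
\label{opt}
\end{align}
Unlensed rays are straight lines in these coordinates \cite{GWW}. For an optical distance $\rho$, we write
\begin{align}
\sn\rho\equiv\frac{\sin(\sqrt K\rho)}{\sqrt K},\qquad \cs\rho\equiv\cos(\sqrt K\rho),
\end{align}
which are real for either sign of $K$. The angular diameter distance is $\sn\rho$.

A point at distance $\rho$ from L in the direction $\bm n$ is represented by
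\begin{align}
X=(X_0,\bm X)=(\cs\rho,\ \bm n\sn\rho)=\frac{(1,\bm y)}{\sqrt{1+Ky^2}}.
\end{align}
Geodesics obey $d^2X/dt^2=-KX$, so $X\wedge dX/dt$ is constant along them. Its components are
\begin{align}
\bm P&=X_0\frac{d\bm X}{dt}-\bm X\frac{dX_0}{dt}=\frac{1}{1+Ky^2}\frac{d\bm y}{dt},\notag\\
\bm J&=\bm X\times\frac{d\bm X}{dt}=\bm y\times\bm P.
\label{PJ}
\end{align}
They satisfy
\begin{align}
\bm P\cdot\bm J=0,\qquad P^2+KJ^2=1.
\label{constraint}
\end{align}
The pair $(\bm P,\bm J)$ labels an oriented unlensed ray. Its points obey $\bm X\times\bm P=X_0\bm J$, and $|\bm J|$ is its impact parameter.

Let L$'$ be the point $\bm y=\zeta\bm e_z$, with $w^2\equiv1+K\zeta^2>0$. The isometry
\begin{align}
X_0'=\frac{X_0+K\zeta X_z}{w},\qquad X_z'=\frac{X_z-\zeta X_0}{w}
\label{boost}
\end{align}
leaves $X_x$ and $X_y$ unchanged and moves L$'$ to the origin. The angular momentum about L$'$ is therefore
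\begin{align}
J_z'=J_z,\qquad \bm J'_\perp=\frac{\bm J_\perp-\zeta\,\bm e_z\times\bm P}{w},
\label{Jprime}
\end{align}
where $\perp$ denotes the part orthogonal to $\bm e_z$.

Allowing the background itself to rotate gives nothing new. A stationary optical metric is of Randers type \cite{GHWW}. It has constant flag curvature if and only if it arises from a constant-curvature space with a homothetic wind \cite{BRS}. For an axisymmetric wind $\Omega\,\partial_\phi$, the Lie derivative of the metric is the symmetrized product of $d\Omega$ and $\partial_\phi$, which is traceless. Hence $\Omega$ must be constant, and a rigidly rotating frame removes it.

\subsection{Tangents to a light ray}

The lens spacetime is stationary and axisymmetric, with adapted coordinates $(t,r,\vartheta,\phi)$. We identify its spatial points near the receiver R and the source S with points of the background, in such a way that $\phi$ is the azimuth about $\bm e_z$. No field equation or reflection symmetry is assumed.

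A light ray conserves $E=-p_t>0$ and $j=p_\phi$. We define its {\it tangent} at R (or S) as the unlensed ray through that point with the same $E$, $j$ and $p_\vartheta$, and the same sign of $p_r$. We consider rays for which both tangents exist.

This is the ordinary tangent wherever the metric is conformal to the background one. Elsewhere, the observed direction follows from that of the tangent through the local null condition, so no approximation is made. For a static spherical lens, the two directions coincide if points with equal optical circumference radius are identified.

We label the tangents by $(\bm P_R,\bm J_R)$ and $(\bm P_S,\bm J_S)$. In general they are skew lines with different impact parameters. They share the value $J_z=j/E$.

\section{SOCC approach for an axisymmetric lens}

\subsection{Effective lens center}

We look for a point of the axis about which the two tangents have equal impact parameters. By Eq.~(\ref{Jprime}), each tangent defines a quadratic polynomial
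\begin{align}
G(\zeta)\equiv w^2J'^2=h_0+2h_1\zeta+h_2\zeta^2,
\end{align}
with $h_0=J^2$, $h_1=-\bm J\cdot(\bm e_z\times\bm P)$ and $h_2=P_\perp^2+KJ_z^2$. Eq.~(\ref{constraint}) gives $\bm J\times(\bm e_z\times\bm P)=-J_z\bm P$, and hence
\begin{align}
h_0h_2-h_1^2&=|\bm J\times(\bm e_z\times\bm P)|^2+KJ^2J_z^2\notag\\
&=J_z^2.
\label{det}
\end{align}
It follows that $G\ge0$ for all real $\zeta$. (If $h_0=0$, then $G=P_\perp^2\zeta^2$.) Moreover, $G_R$ and $G_S$ have the same discriminant.

Let $G^\pm=G_R\pm G_S$, with coefficients $h_i^\pm$. Equality of the discriminants reads
\begin{align}
h_0^+h_2^-+h_2^+h_0^--2h_1^+h_1^-=0.
\label{mixed}
\end{align}
We assume
\begin{align}
h_2^+>\max(0,\,-2Kh_0^+).
\label{cond}
\end{align}
Then $G^+=h_2^+[(\zeta-\zeta_0)^2+\zeta_1^2]$ with real $\zeta_0$ and $\zeta_1\ge0$, and Eq.~(\ref{mixed}) becomes
\begin{align}
G^-(\zeta_0+\zeta_1)+G^-(\zeta_0-\zeta_1)=0.
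\end{align}
Therefore $G^-$ has a real zero $\zeta$ in $[\zeta_0-\zeta_1,\zeta_0+\zeta_1]$. It satisfies $\zeta^2\le2(\zeta_0^2+\zeta_1^2)=2h_0^+/h_2^+$. By Eq.~(\ref{cond}), $1+K\zeta^2>0$, so this zero defines a point L$'$ of the background.

For $K\ge0$, Eq.~(\ref{det}) shows that Eq.~(\ref{cond}) can fail only if both tangents are parallel to the axis. For $K<0$, it is enough that $|\bm P_\perp|>\sqrt{3|K|}\,|\bm J|$ for each tangent. This excludes only a narrow cone of directions when the impact parameter is small compared with the curvature radius.

About L$'$, the vectors $\bm J'_R$ and $\bm J'_S$ have equal lengths and equal $z$ components. A rotation about the axis, through an angle $\chi$, thus takes $\bm J'_S$ to $\bm J_R'$. We apply it to the source and its tangent, and denote the rotated source by S$'$.

The tangents at R and S$'$ now have a common $\bm J'$. Both lie in the plane through L$'$ orthogonal to $\bm J'$, and they have the same $|\bm P'|$. A rotation about $\bm J'$, through an angle $\alpha$, therefore takes the tangent at S$'$ to the tangent at R. If $\bm J'=0$, both tangents pass through L$'$ and any plane containing them may be used. We call $\alpha$ the deflection angle and $\chi$ the dragging angle.

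\subsection{Exact lens equation}

From here on, distances and angles are measured from L$'$. Let $d_L$ and $c_L$ be the values of $\sn$ and $\cs$ for the side L$'$R, and let $d_{LS}$ and $c_{LS}$ be those for L$'$S$'$. Let $\theta$ be the angle at R between L$'$ and the image. Let $\phi_{RS}$ be the angle from S$'$ to R about $\bm J'$, and put $\Gamma\equiv\pi-\phi_{RS}$.

For a tangent making an angle $\Psi$ with the radial direction $\bm n$, Eq.~(\ref{PJ}) gives
\begin{align}
\bm P'=\bm n\cos\Psi+\bm t\cs\rho\,\sin\Psi,\quad |\bm J'|=\sn\rho\,\sin\Psi,
\label{Plocal}
\end{align}
where $\bm t$ is $\bm n$ turned by $\pi/2$ about $\bm J'$. In the basis $(\bm n,\bm t)$ at R, we thus have $\bm P_R'=(\cos\theta,\,c_L\sin\theta)$.

Rotation by $\alpha$ carries S$'$ to a point of the tangent at R. In the same basis, the direction of this point is $-(\cos(\alpha+\Gamma),\,\sin(\alpha+\Gamma))$. The relation $\bm X'\times\bm P'=X_0'\bm J'$ at that point is
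\begin{align}
&d_{LS}\left[\sin(\alpha+\Gamma)\cos\theta-c_L\cos(\alpha+\Gamma)\sin\theta\right]\notag\\
&\qquad=c_{LS}\,d_L\sin\theta.
\label{LE}
\end{align}
The condition that S$'$ lies in the plane is
\begin{align}
(\bm y_{S'}-\zeta\bm e_z)\cdot(\bm J_R-\zeta\,\bm e_z\times\bm P_R)=0.
\label{LE2}
\end{align}

This establishes our first result. {\it In any stationary axisymmetric spacetime, every ray obeying Eq.~(\ref{cond}) satisfies Eqs.~(\ref{LE}) and (\ref{LE2}) exactly.} These are the two components of the lens equation. They hold for any ordering of source, lens and receiver. A spherical lens has $\zeta=\chi=0$, and for $K=0$ Eq.~(\ref{LE}) then reduces to Eq.~(7) of Reference \cite{Kudo}.

To compare with Reference \cite{TA2023}, we introduce the angle of Ishihara {\it et al.} \cite{Ishihara},
\begin{align}
\hat\alpha\equiv\theta-\Psi_S+\phi_{RS}.
\end{align}
Eq.~(\ref{Plocal}) gives $d_{LS}\sin\Psi_S=d_L\sin\theta$. For a forward configuration, we draw lens and source planes through L$'$ and S$'$. Let $D_L=d_L$, $D_S$ and $D_{LS}$ be their angular diameter distances, and let $\beta$ be the unlensed direction of S$'$. Reference \cite{TA2022} shows that $D_{LS}\tan\Gamma=D_S\tan\beta$ and $d_{LS}^2=(D_{LS}^2+D_S^2\tan^2\beta)/(1+KD_S^2\tan^2\beta)$. Hence
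\begin{align}
\hat\alpha-\theta=&\arcsin\left(\sqrt{\frac{1+KD_S^2\tan^2\beta}{D_{LS}^2+D_S^2\tan^2\beta}}\,D_L\sin\theta\right)\notag\\
&-\arctan\left(\frac{D_S}{D_{LS}}\tan\beta\right).
\label{LE-TA}
\end{align}
This is the equation of Reference \cite{TA2023}, now valid for non-planar rays.

The angles $\alpha$ and $\hat\alpha$ differ when $K\ne0$. By Eq.~(\ref{Plocal}), $\bm P'$ makes an angle $\Psi^*$ with $\bm n$, where $\tan\Psi^*=\cs\rho\,\tan\Psi$. Thus $\alpha=\theta^*-\Psi_S^*+\phi_{RS}$ and
\begin{align}
\hat\alpha-\alpha=(\theta-\theta^*)-(\Psi_S-\Psi_S^*).
\label{diff}
\end{align}
The right-hand side is the value of $\hat\alpha$ for an unlensed ray with the same impact parameter and end distances. Hence $\alpha$ is the background-subtracted angle. It belongs in Eq.~(\ref{LE}), whereas Eq.~(\ref{LE-TA}) requires $\hat\alpha$.

As in the static case, the lens equation is kinematical, and the metric enters through the deflection. Three quantities $(\alpha,\chi,\zeta)$ appear because the lines with given $J_z$ form a three-parameter family. For a general metric they must be found by integrating the ray. We next obtain them explicitly for a wide class.

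\subsection{Lens with a Carter constant}

We introduce spheroidal coordinates on the background by
\begin{align}
y_x+iy_y=\sqrt{\frac{s}{\Xi}}\,\sin\vartheta\,e^{i\phi},\qquad y_z=r\cos\vartheta,
\end{align}
where $s\equiv r^2+a^2$ and $\Xi\equiv1-Ka^2>0$. We consider any metric whose null condition can be written as
\begin{align}
2H&\equiv N(r)\,p_r^2-W(r;E,j)+\cC=0,\label{H}\\
\cC&\equiv\Delta_\vartheta p_\vartheta^2+\frac{(\Delta_\vartheta j-aE\sin^2\vartheta)^2}{\Delta_\vartheta\sin^2\vartheta},
\end{align}
with $\Delta_\vartheta\equiv1-Ka^2\cos^2\vartheta$. Here $N>0$ is arbitrary, and $W$ is any quadratic form in $(E,j)$ with $r$-dependent coefficients. The Carter constant $\cC$ is conserved. The class contains static spherical metrics ($a=0$) and the deformed Kerr metrics of Reference \cite{Johannsen}.

An important subclass is
\begin{align}
N=\Delta,\quad W=\frac{\Pi^2}{\Delta},\quad \Pi\equiv sE-a(1+Kr^2)j.
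\label{Kerrlike}
\end{align}
The background is the case $\Delta=\bar\Delta\equiv s(1+Kr^2)$. The Kerr-dS/AdS metric with $\Lambda=-3K$ is the case $\Delta=\bar\Delta-2mr$ \cite{Carter, HHT}.

Let a dot denote the derivative with respect to the parameter $\tau$ of the flow of $H$, known as Mino time \cite{Mino}. In the background, Hamilton's equation for $t$ gives $\dot t=E(r^2+a^2\cos^2\vartheta)/(1+Ky^2)$, so that
\begin{align}
\dot{\bm y}=E\,(r^2+a^2\cos^2\vartheta)\,\bm P.
\label{ydot}
\end{align}
With $\cE\equiv E-aKj$ and $\ell\equiv\Xi j$, we have $\Pi=\cE s-a\ell$. The background radial equation is $\dot r^2=\bar\cR$, where
\begin{align}
\bar\cR&=\Pi^2-\cC\bar\Delta\notag\\
&=(\cE^2-K\cC)s^2-(2a\cE\ell+\Xi\cC)s+a^2\ell^2.
\end{align}
Letting $r\to\infty$ along the straight line in Eq.~(\ref{ydot}) shows that the leading coefficient equals $E^2(\Xi P_\perp^2+P_z^2)>0$. We scale the momentum so that $\cE^2-K\cC=1$.

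Both tangents have the same $E$, $j$ and $\cC$, and hence the same least value $B$ of $r$. We assume $B>0$, which means that they miss the focal disk $r=0$. We put
\begin{align}
\ell=\sqrt{B^2+a^2}\,\cos\iota,\qquad q=a\sin\iota.
\end{align}
The zeros of $\bar\cR$ are then $s=B^2+a^2$ and $s=a^2\cos^2\iota$. Consequently,
\begin{align}
&\bar\cR=(r^2-B^2)(r^2+q^2),\\
&B^2+a^2(1+\cos^2\iota)=2a\cE\ell+\Xi\cC.
\label{sumroots}
\end{align}
Hamilton's equations for the lensed ray become
\begin{align}
\dot r^2&=\cR\equiv N(W-\cC),\label{eqr}\\
\left(\frac{d\cos\vartheta}{d\tau}\right)^2&=(B^2+a^2\cos^2\vartheta)(\sin^2\iota-\cos^2\vartheta),\label{eqth}\\
\dot\phi&=\frac{\ell}{\sin^2\vartheta}+\omega(r),\label{eqphi}
\end{align}
where $\omega\equiv-\tfrac12\partial_jW-a\cE$. Eq.~(\ref{eqth}) confirms that the inclination $\iota$ is real. The tangents obey the same equations with $\bar\cR$ and $\bar\omega=-a^2\ell/s$. Thus the lens does not alter the polar motion as a function of $\tau$.

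On a tangent we set $r=B/\cos\psi$, with $\psi<0$ before the closest approach. Then $\dot\psi=(B^2+q^2\cos^2\psi)^{1/2}$. We define
\begin{align}
T(\psi)&\equiv\int_0^\psi\frac{d\psi}{\sqrt{B^2+q^2\cos^2\psi}},\notag\\
\Phi(\psi)&\equiv-\int_0^\psi\frac{a^2\ell\cos^2\psi}{B^2+a^2\cos^2\psi}\,dT.
\end{align}
These are $\int d\tau$ and $\int\bar\omega\,d\tau$ from the closest approach. Both are odd and analytic for all real $\psi$, and $T$ maps the real line onto itself monotonically.

It is convenient to rescale $X$ to $\cos\psi\,(1,\bm y)$, namely
\begin{align}
&X_0=\cos\psi,\qquad X_z=B\cos\vartheta,\notag\\
&X_x+iX_y=\sqrt{\frac{B^2+a^2\cos^2\psi}{\Xi}}\,\sin\vartheta\,e^{i\phi}.
\label{Xhom}
\end{align}
Eq.~(\ref{ydot}) then reads
\begin{align}
X\wedge\dot X=E\,(B^2+a^2\cos^2\psi\cos^2\vartheta)\,(\bm P,\bm J).
\label{wedge}
\end{align}
Both sides are analytic in $\tau$, so this holds for all real $\psi$. Beyond $|\psi|=\pi/2$ the point passes through infinity in the $\bm y$ chart and runs along the same line again. This continuation will cover rays that wind around the lens.

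\subsection{Deflection angles of light}

Let $\psi_S$ and $\psi_R$, both in $(-\pi/2,\pi/2)$, be the values of $\psi$ at S and R on their tangents. We define $\psi_V$ and $\chi$ by
\begin{align}
2T(\psi_V)&=\int_S^R\frac{|dr|}{\sqrt\cR}-T(\psi_R)+T(\psi_S),\label{psiV}\\
\chi+2\Phi(\psi_V)&=\int_S^R\frac{\omega\,|dr|}{\sqrt\cR}-\Phi(\psi_R)+\Phi(\psi_S),\label{chi}
\end{align}
where the integrals follow the lensed ray.

Consider the following broken line. It starts along the tangent at S, rotated about the axis by $\chi$, and runs from $\psi_S$ to $\psi_V$. There we replace $\psi_V$ by $-\psi_V$, keeping $\vartheta$, $p_\vartheta$ and $\phi$. This leaves the point V given by Eq.~(\ref{Xhom}) in place. We then follow the new line up to $\psi_R$.

By Eq.~(\ref{psiV}), the broken line takes the same Mino time as the lensed ray. The two therefore end with the same $\vartheta$ and $p_\vartheta$, and the first term of Eq.~(\ref{eqphi}) contributes equally to both. By Eq.~(\ref{chi}), they also end with the same $\phi$. Hence the second piece is the tangent at R.

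At V only $p_r$ is reversed. Since the coordinates are orthogonal, this is a mirror reflection in the confocal spheroid $r_V=B/|\cos\psi_V|$. The point V is located by intersecting the tangent at R with this spheroid, which requires solving only a quadratic equation. For $K<0$, V may lie outside the background space. It is then an auxiliary point, and Eq.~(\ref{wedge}) still applies.

We now find $\zeta$ and $\alpha$. Write $\kappa=\cos\psi_V$, $A_1=B^2+a^2\kappa^2$ and $A_2=B^2+a^2\kappa^2\cos^2\vartheta_V$. Differentiating Eq.~(\ref{Xhom}) at $\psi_V$ gives
\begin{align}
\partial_\psi X=-\frac{\sin\psi_V}{A_1}\left(a^2\kappa X+B^2Z\right),
\end{align}
where $Z=(1,\zeta\bm e_z)$ and
\begin{align}
\zeta=-\frac{a^2}{B}\cos\psi_V\cos\vartheta_V.
\label{zeta}
\end{align}
Thus the normal to the mirror meets the axis at $\zeta$, and we take this point for L$'$. It belongs to the background space whenever $B^2+Ka^4>0$. We assume this inequality here in place of Eq.~(\ref{cond}).

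The velocities $\dot X$ of the two pieces at V differ by $2\dot\psi\,\partial_\psi X$. By Eq.~(\ref{wedge}), their labels $(\bm P,\bm J)$ differ by a multiple of $Z\wedge X$. In the frame of Eq.~(\ref{boost}), $Z'=(w,\bm 0)$, and we obtain
\begin{align}
\bm J'_{S'}=\bm J'_R,\quad
\bm P'_{S'}-\bm P'_R=\frac{2B^2\dot\psi\sin\psi_V}{EA_1A_2}\,w\bm X'.
\label{jump}
\end{align}
The first equality is the property that defined $\zeta$ and $\chi$ in Section III A.

Eqs.~(\ref{boost}), (\ref{Xhom}) and (\ref{zeta}) give, at V,
\begin{align}
wX_0'=\Delta_\vartheta\cos\psi_V,\qquad w^2|\bm X'|^2=\frac{\Delta_\vartheta A_1A_2}{\Xi B^2}.
\end{align}
The two vectors $\bm P'$ have length $(1-Kb^2)^{1/2}$, where $b=d_L\sin\theta$. By Eq.~(\ref{jump}), their components along $\bm X'$ are opposite. Their common transverse component has the sign of $X_0'$, because $\bm X'\times\bm P'=X_0'\bm J'$. It follows that
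\begin{align}
\sin\frac\alpha2=\frac{B\sin\psi_V}{E}\sqrt{\frac{\Delta_\vartheta\,(B^2+q^2\kappa^2)}{\Xi\,(1-Kb^2)A_1A_2}},
\label{alpha}
\end{align}
with $\alpha/2$ in the same quadrant as $\psi_V$. For $a=0$ we have $b=B/E$ and $E^2=1+KB^2$, so that $\alpha=2\psi_V$ and $\zeta=0$.

This is our second result. {\it For the metrics of Eq.~(\ref{H}), the lens acts exactly as a rotation about the axis followed by one reflection in a confocal spheroid. The lens equation holds with $\chi$, $\zeta$ and $\alpha$ given by Eqs.~(\ref{psiV}), (\ref{chi}), (\ref{zeta}) and (\ref{alpha}).} The polar integrals of the usual treatment, and the counting of polar turning points, have been eliminated.

\section{Example: Gravitational lensing in a rotating MK spacetime}

\subsection{Rotating Mannheim-Kazanas solution}

The static MK metric \cite{MK} is $ds^2=-f\,dt^2+d\hat r^2/f+\hat r^2d\Omega^2$, with
\begin{align}
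f=A-\frac{2m}{\hat r}+\gamma\hat r-k\hat r^2,\qquad A\equiv\sqrt{1-6m\gamma}.
\end{align}
We define
\begin{align}
&u\equiv\frac1r=\frac1{\hat r}+u_*,\qquad u_*\equiv\frac{\gamma}{1+A},\notag\\
&K=-k-u_*^2+2mu_*^3,
\label{shift}
\end{align}
and work where $u>0$. Since $1-6mu_*=A$ and $2u_*-6mu_*^2=\gamma$, we find
\begin{align}
\frac{f}{\hat r^2}=u^2+K-2mu^3\equiv g(u).
\end{align}
The optical metric is $du^2/g^2+d\Omega^2/g$, which is that of Schwarzschild-dS/AdS. This is the known conformal equivalence of the two solutions \cite{Schmidt, HL}. As $m\to0$, $K$ tends to $-k-\gamma^2/4$, the curvature used in Reference \cite{TA2023}.

To include spin, we take the Kerr-dS/AdS metric, substitute Eq.~(\ref{shift}) and multiply by $(\hat r/r)^2$. The result is conformal to an Einstein metric, so it solves the vacuum equations of Weyl gravity. It reduces to the MK metric at $a=0$. (See Reference \cite{MK1991} for rotating solutions of this theory.) Its rays obey Eq.~(\ref{Kerrlike}) with $\Delta=\bar\Delta-2mr$. The parameters $\gamma$ and $k$ enter only through $K$ and the positions of R and S.

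\subsection{Weak deflection of light}

For a ray with one radial turning point $r_0$, we define the excess radial action
\begin{align}
\cA(E,j,\cC)=\sum_{I=R,S}\left[\int_{r_0}^{r_I}p_r\,dr-\int_B^{r_I}\bar p_r\,dr\right].
\end{align}
Let $\tau_V\equiv2T(\psi_V)$. Since $Np_r^2=W-\cC$, Eqs.~(\ref{psiV}) and (\ref{chi}) can be written as
\begin{align}
\tau_V=-2\partial_\cC\cA,\qquad \chi=-\partial_j\cA-2\Phi(\psi_V)-a\cE\tau_V.
\label{gen}
\end{align}
The momentum is normalized after differentiation.

Here $p_r=(\Pi^2-\cC\Delta)^{1/2}/\Delta$. At linear order in $m$,
\begin{align}
\cA=m\sum_I\int_{B^2+a^2}^{s_I}\left(\frac{\cC}{2\bar\Delta\sqrt{\bar\cR}}+\frac{\sqrt{\bar\cR}}{\bar\Delta^2}\right)ds.
\label{A1}
\end{align}
We introduce $Y\equiv sE+a(1+Kr^2)j$ and $\cC_+\equiv\cC+4aEj$. Direct calculation gives
\begin{align}
&Y^2-\bar\cR=\cC_+\bar\Delta,\notag\\
&\frac{d}{ds}\frac{\Xi+2Ks}{\bar\Delta}=-\frac{\Xi^2+2K\bar\Delta}{\bar\Delta^2},\notag\\
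&\frac{d}{ds}\artanh\frac{\sqrt{\bar\cR}}{Y}=\frac{\Xi\,\Pi}{2\bar\Delta\sqrt{\bar\cR}}.
\end{align}
We use the second identity to integrate the last term of Eq.~(\ref{A1}) by parts. The remaining integrand is $(E+aKj)\Pi/(\Xi\bar\Delta\sqrt{\bar\cR})$, and the third identity yields
\begin{align}
\cA=\frac{m}{\Xi^2}\sum_I\Bigg[&2(E+aKj)\artanh\frac{\sqrt{\bar\cR}}{Y}\notag\\
&-\frac{(\Xi+2Ks)\sqrt{\bar\cR}}{\bar\Delta}\Bigg]_{r_I}.
\end{align}
Substituting this into Eq.~(\ref{gen}), we obtain, up to $O(m^2)$,
\begin{align}
\tau_V=&\ \frac{2\psi_V}{\sqrt{B^2+q^2}}=\frac{m}{\Xi^2\cC_+}\sum_I\frac{2r_I^2-B^2+q^2}{\sqrt{\bar\cR(r_I)}},\label{tau1}\\
\chi=&\ \frac{aY(B)}{B^2+a^2}\,\tau_V\notag\\
&-\frac{ma}{\Xi^2}\sum_I\left[\frac{\Xi\,\Pi}{s\sqrt{\bar\cR}}+2K\artanh\frac{\sqrt{\bar\cR}}{Y}\right]_{r_I}.\label{chi1}
\end{align}
Together with Eqs.~(\ref{zeta}) and (\ref{alpha}), these give the deflection at any inclination and finite distance, to all orders in $a$ and $K$. Both $\alpha$ and $\chi$ vanish as $m\to0$.

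The last term of Eq.~(\ref{chi1}) couples the spin to the background curvature. For $|a|\ll B\ll D_L,D_{LS}$ and $|K|B^2\ll1$, it is approximately $-2maK\ln(4D_LD_{LS}/B^2)$.

As a check, take a prograde equatorial ray with $K=0$ and $r_I\to\infty$. Then $B^2=b^2-a^2$ and $\cC_+=(b+a)^2$, so that
\begin{align}
\alpha=\frac{4m(b-a)}{b(b+a)},\qquad \chi=\frac{4ma}{b(b+a)}.
\end{align}
The two rotations share an axis in this case. Their sum $4m/(b+a)$ is the known deflection to all orders in spin \cite{Vines}.

\subsection{Einstein ring and a discrepancy in the literature}

We first set $a=0$ and align the source with the lens. Let $m/B$ and $B/D$ be $O(\varepsilon)$, where $D$ stands for any of the distances, and allow $KD^2=O(1)$. The orbit equation is $(du/d\phi)^2=B^{-2}-u^2+2mu^3$. With the standard Schwarzschild expansion \cite{KP}, the condition $\phi_{RS}=\pi$ becomes
\begin{align}
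\frac{4m}{B}+\frac{15\pi m^2}{4B^2}=B(u_R+u_S)+O(\varepsilon^3).
\label{ringcond}
\end{align}
Since $u=\cs\rho/\sn\rho$, the addition formula for $\sn$ gives $u_R+u_S=D_S/(D_LD_{LS})$. A static receiver measures $\sin\theta=b\sqrt{g(u_R)}$, where $b^{-2}=B^{-2}+K$. Thus $\theta=B/D_L+O(\varepsilon^3)$, and
\begin{align}
\theta_E=\sqrt{\frac{4mD_{LS}}{D_LD_S}}+\frac{15\pi m}{32D_L}+O(\varepsilon^3).
\label{ring}
\end{align}
The second term comes from order $m^2$, which was not retained in Reference \cite{TA2023}. Apart from it, Eq.~(\ref{ring}) disagrees with that reference in two respects.

First, the leading term there has $D_L+D_{LS}$ in place of $D_S$. This results from inserting the subtracted angle into Eq.~(\ref{LE-TA}), which needs $\hat\alpha$. Indeed, the linearized Eq.~(\ref{LE-TA}) is $D_{LS}\hat\alpha=(D_L+D_{LS})\theta-D_S\beta$. Setting its left side to zero would give $\theta\ne\beta$ with no lens present. In contrast, Eq.~(\ref{LE}) gives $D_{LS}\alpha=D_S(\theta-\beta)$. The relative error is of order unity when $\gamma D_L\sim1$.

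Secondly, Reference \cite{TA2023} finds a correction $(3\pi/16)\gamma D_L\theta_E^2$, estimated at 0.1 milliarcseconds for a galaxy. No such term occurs in Eq.~(\ref{ring}). That calculation uses the rescaled azimuth $\hat\phi=\sqrt A\,\phi$, for which alignment corresponds to $\pi\sqrt A\simeq\pi-3\pi m\gamma/2$, while its lens equation uses $\pi$. This mismatch has precisely the size of the constant term $3\pi m\gamma/2$ in the deflection angle that produces the correction.

\subsection{Multiple images}

We next ask what becomes of each Einstein ring when the lens rotates slowly. No expansion in $m$ or $K$ is made. We allow $\Delta=\bar\Delta-r^4v(u)$ for any smooth $v$ independent of $a$, and write $g=u^2+K-v$. The MK case is $v=2mu^3$. We fix $r_R$, $r_S$ and $\vartheta_R$, with $\sin\vartheta_R\ne0$.

With $\xi\equiv B\tau$ and $\eta\equiv\cC/B^2$, Eqs.~(\ref{sumroots}), (\ref{eqr}) and (\ref{eqphi}) give
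\begin{align}
\left(\frac{du}{d\xi}\right)^2&=\frac1{B^2}-u^2+\eta v+O(a^2),\label{orb}\\
\eta&=1-\frac{2a\cE}{B}\cos\iota+O(a^2),\label{eta}\\
\omega&=a\cE\frac vg-a^2Bu^2\Big(1+\frac vg\Big)\cos\iota+O(a^3).\label{om}
\end{align}

A static ring of order $n$ is a solution with $\eta=1$ that runs from $u_S$ to $u_R$ in the interval $0\le\xi\le n\pi$. We assume that $g>0$ along it and that its ends are not turning points. We also assume that the swept angle has a nonzero derivative with respect to $B$.

The last assumption holds for MK rays with $m>0$ and a turning point $u_0<1/(3m)$. Their swept angle is $\sum_I\int_{u_I/u_0}^1[1-x^2-2mu_0(1-x^3)]^{-1/2}dx$. This angle and $B^{-2}$ both have positive derivatives with respect to $u_0$.

We drop the $O(a^2)$ term in Eq.~(\ref{orb}) and keep the same boundary values. The solution then extends smoothly to $\eta$ near 1. We denote it by $u_\eta(\xi)$, with constant $B_\eta$, and define
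\begin{align}
\cX(\eta)\equiv\frac{\sqrt{1+K\eta B_\eta^2}}{B_\eta}\int_0^{n\pi}\frac{v(u_\eta)}{g(u_\eta)}\,d\xi.
\label{X}
\end{align}

For small $a$, we label the rays at R by $B$ and an angle $\sigma$, where $\cos\iota=\sin\vartheta_R\cos\sigma$ and $\sin\sigma$ has the sign of $p_\vartheta$. Putting $\cos\vartheta=\sin\iota\cos\nu$ in Eq.~(\ref{eqth}) gives $\dot\nu=(B^2+a^2\cos^2\vartheta)^{1/2}$.

By the implicit function theorem, for each $\sigma$ there is one ray near the ring whose Mino time is $2nT(\pi/2)$. Along it, $\nu$ advances by $n\pi$ and $\xi$ by $n\pi+O(a^2)$. It therefore starts exactly on the circle $\cos\vartheta_S=(-1)^n\cos\vartheta_R$. The first term of Eq.~(\ref{eqphi}) contributes
\begin{align}
\int\frac{\ell\,d\tau}{\sin^2\vartheta}&=\cos\iota\int\left(\frac1{\sin^2\vartheta}+\frac{a^2}{2B^2}\right)d\nu+O(a^4)\notag\\
&=\pm n\pi+\frac{n\pi a^2}{2B^2}\cos\iota+O(a^4).
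\end{align}
Adding the integral of Eq.~(\ref{om}) and using Eq.~(\ref{eta}), we find, modulo $2\pi$,
\begin{align}
\phi_R-\phi_S=n\pi+a\cX(1)+a^2\cY\cos\iota+O(a^3),
\end{align}
where
\begin{align}
\cY=\frac{n\pi}{2B^2}-\frac{2\cE}{B}\frac{d\cX}{d\eta}-\int_0^{n\pi}u^2\Big(1+\frac vg\Big)d\xi
\label{Y}
\end{align}
is evaluated on the static ring.

Let $(x_1,x_2)$ be the angular offsets of the source along and across the above circle, measured from the point $\phi_S=\phi_R-n\pi-a\cX(1)$. The rays just considered start at $(-\delta\cos\sigma,0)+O(a^3)$, where
\begin{align}
\delta\equiv a^2\,\cY\sin^2\vartheta_R.
\label{delta}
\end{align}
Changing $B$ by $O(a^2)$ moves the starting point along the great circle of the static ray, by an amount $\lambda$ proportional to the change. With a suitable orientation of $x_2$, the lens map near the ring is thus
\begin{align}
x_1=(\lambda-\delta)\cos\sigma,\qquad x_2=\lambda\sin\sigma,
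\label{map}
\end{align}
up to $O(a^3)$. Its Jacobian is $\lambda-\delta\sin^2\sigma$. Hence the caustic is the astroid
\begin{align}
x_1=-\delta\cos^3\sigma,\qquad x_2=\delta\sin^3\sigma.
\end{align}

The lines of constant $\sigma$ in Eq.~(\ref{map}) are the tangents to this astroid. Four of them pass through an interior point and two through an exterior point. After $x_i$ and $\lambda$ are rescaled by $a^2$, the exact map tends smoothly to Eq.~(\ref{map}), so these simple solutions persist for small $a$.

This is our third result. {\it The caustic of each ring is dragged about the axis by $-a\cX(1)$. If $\cY\ne0$, it opens into an astroid of angular half-width $|\delta|$. A source inside has four images near the ring, and a source outside has two.}

We check Eqs.~(\ref{X}) and (\ref{Y}) against two known limits of the Kerr lens, for which $K=0$. For $n=1$ and $m\ll B$, expanding the orbit gives
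\begin{align}
&\cX(\eta)\simeq\frac{4m}{B_\eta^2}+\frac{(3\eta+2)\pi m^2}{B_\eta^3},\notag\\
&\int_0^\pi\frac{u^2\,d\xi}{1-2mu}\simeq\frac{\pi}{2B^2}+\frac{8m}{B^3}+\frac{189\pi m^2}{16B^4}.
\end{align}
Eq.~(\ref{ringcond}) with $m\to\eta m$ gives $d\ln B_\eta^2/d\eta\simeq1+15\pi m/(32B)$ at $\eta=1$. The terms of $\cY$ linear in $m$ cancel, leaving $\cY\simeq15\pi m^2/(16B^4)$. The drag and the size agree with those of Sereno and De Luca \cite{SD}.

For large $n$ and distant ends, the orbit approaches the critical one with $B_\eta=3\sqrt3\,\eta m$. With $\mu=2/(3\eta)$, Eq.~(\ref{X}) becomes
\begin{align}
\cX\simeq\frac{\mu^2}{2m(1-\mu)}\left[\frac{n\pi}{\sqrt3}-\int_0^1\frac{2\,dx}{(1-\mu x)\sqrt{1+2x}}\right].
\end{align}
The integral in Eq.~(\ref{Y}) is likewise elementary, and we obtain
\begin{align}
\cX(1)&\simeq\frac2m\left[\frac{n\pi}{3\sqrt3}+\ln(2\sqrt3-3)\right],\notag\\
\cY&\simeq\frac{5n\pi+8\sqrt3-36}{18m^2}.
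\end{align}
These are the strong-deflection values of Bozza, De Luca and Scarpetta \cite{BDS}. Both limits are collected in Eqs.~(9)--(14) of Reference \cite{BozzaCaustics}. Between them, the Kerr caustics were studied numerically \cite{RB, BozzaCaustics}. For slow rotation, Eqs.~(\ref{X}) and (\ref{Y}) cover the whole range and include the background curvature.

\section{Conclusion}

The exact SOCC lens equation was extended from static spherical lenses to stationary axisymmetric ones. Under Eq.~(\ref{cond}), a non-planar ray obeys the planar equation about a displaced center and for a rotated source. For the metrics of Eq.~(\ref{H}), the deflection is one rotation and one reflection in a confocal spheroid. All quantities in the lens equation were then obtained from radial integrals.

For the rotating MK solution, the weak deflection was found to all orders in spin and background curvature. The caustics were found at second order in spin, exactly in mass and curvature. In the static case, the Einstein radius takes its usual form in angular diameter distances, with no separate $m\gamma$ term at second order.

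Explicit expressions for $\alpha$, $\chi$ and $\zeta$ in a metric without a Carter constant, such as that of a body with an arbitrary quadrupole moment, remain to be found.

\begin{thebibliography}{99}
\bibitem{Eddington} F. W. Dyson, A. S. Eddington, and C. Davidson, Phil. Trans. R. Soc. A {\bf 220}, 291 (1920).
\bibitem{EHT} K. Akiyama {\it et al.} (Event Horizon Telescope Collaboration), Astrophys. J. Lett. {\bf 875}, L1 (2019).
\bibitem{Perlick} V. Perlick, Phys. Rev. D {\bf 69}, 064017 (2004).
\bibitem{Bozza2008} V. Bozza, Phys. Rev. D {\bf 78}, 103005 (2008).
\bibitem{TOA} K. Takizawa, T. Ono, and H. Asada, Phys. Rev. D {\bf 102}, 064060 (2020).
\bibitem{TA2022} K. Takizawa and H. Asada, Phys. Rev. D {\bf 105}, 084022 (2022).
\bibitem{TA2023} K. Takizawa and H. Asada, arXiv:2304.02219.
\bibitem{Kudo} R. Kudo, H. Sato, H. Asada, and M. Werner, arXiv:2612.36643.
\bibitem{FN} S. Frittelli and E. T. Newman, Phys. Rev. D {\bf 59}, 124001 (1999).
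\bibitem{AKP} A. B. Aazami, C. R. Keeton, and A. O. Petters, J. Math. Phys. {\bf 52}, 092502 (2011).
\bibitem{Hackmann} E. Hackmann, C. L\"ammerzahl, V. Kagramanova, and J. Kunz, Phys. Rev. D {\bf 81}, 044020 (2010).
\bibitem{Kraniotis} G. V. Kraniotis, Class. Quantum Grav. {\bf 28}, 085021 (2011).
\bibitem{GL} S. E. Gralla and A. Lupsasca, Phys. Rev. D {\bf 101}, 044031 (2020).
\bibitem{Jia} T. Jiang, X. Xu, and J. Jia, arXiv:2307.15174; X. Ying and J. Jia, arXiv:2405.03471.
\bibitem{Tabachnikov} S. Tabachnikov, {\it Geometry and Billiards} (American Mathematical Society, Providence, 2005).
\bibitem{MK} P. D. Mannheim and D. Kazanas, Astrophys. J. {\bf 342}, 635 (1989).
\bibitem{SD} M. Sereno and F. De Luca, Phys. Rev. D {\bf 78}, 023008 (2008).
\bibitem{BDS} V. Bozza, F. De Luca, and G. Scarpetta, Phys. Rev. D {\bf 74}, 063001 (2006).
\bibitem{GWW} G. W. Gibbons, C. M. Warnick, and M. C. Werner, Class. Quantum Grav. {\bf 25}, 245009 (2008).
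\bibitem{GHWW} G. W. Gibbons, C. A. R. Herdeiro, C. M. Warnick, and M. C. Werner, Phys. Rev. D {\bf 79}, 044022 (2009).
\bibitem{BRS} D. Bao, C. Robles, and Z. Shen, J. Differential Geom. {\bf 66}, 377 (2004).
\bibitem{Ishihara} A. Ishihara, Y. Suzuki, T. Ono, T. Kitamura, and H. Asada, Phys. Rev. D {\bf 94}, 084015 (2016).
\bibitem{Johannsen} T. Johannsen, Phys. Rev. D {\bf 88}, 044002 (2013).
\bibitem{Carter} B. Carter, Commun. Math. Phys. {\bf 10}, 280 (1968).
\bibitem{HHT} S. W. Hawking, C. J. Hunter, and M. M. Taylor-Robinson, Phys. Rev. D {\bf 59}, 064005 (1999).
\bibitem{Mino} Y. Mino, Phys. Rev. D {\bf 67}, 084027 (2003).
\bibitem{Schmidt} H.-J. Schmidt, arXiv:gr-qc/9905103.
\bibitem{HL} M. P. Hobson and A. N. Lasenby, Phys. Rev. D {\bf 104}, 064014 (2021).
\bibitem{MK1991} P. D. Mannheim and D. Kazanas, Phys. Rev. D {\bf 44}, 417 (1991).
\bibitem{Vines} J. Vines, Class. Quantum Grav. {\bf 35}, 084002 (2018).
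\bibitem{KP} C. R. Keeton and A. O. Petters, Phys. Rev. D {\bf 72}, 104006 (2005).
\bibitem{BozzaCaustics} V. Bozza, Phys. Rev. D {\bf 78}, 063014 (2008).
\bibitem{RB} K. P. Rauch and R. D. Blandford, Astrophys. J. {\bf 421}, 46 (1994).
\end{thebibliography}

\end{document}
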